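# A short proof of the Chau–Tam theorem on quadratic orthogonal bisectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Tam proved that a compact Kähler manifold with nonnegative quadratic orthogonal bisectional curvature has nonnegative scalar curvature, and has positive first Chern class if it is locally irreducible. They also described the de Rham factors of its universal cover. We give a short proof of all three statements. The pointwise results come from the trace of one quadratic form. Compactness of the factors comes from the linear $L^2$ estimate for $\bar\partial$, so neither the Calabi–Yau theorem nor the Cheeger–Gromoll splitting theorem is needed.

## 1. Introduction

Manifolds are connected, and dimensions are complex. In a unitary frame at a point of a Kähler manifold $(M^n,\omega)$, put
$$B_{ab}=R_{a\bar ab\bar b},\qquad r_a=R_{a\bar a}=\sum_bB_{ab},\qquad S=\sum_a r_a .$$
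The condition of *nonnegative quadratic orthogonal bisectional curvature* (NQOBC), formulated in [WYZ], is
$$\sum_{a,b}B_{ab}(\xi_a-\xi_b)^2\ge0\quad\text{for all unitary frames and all }\xi\in\mathbb R^n .$$

**Theorem** (Chau–Tam [CT, Theorems 3.1, 4.1, 4.2]). *Let $n\ge2$.*

**(A)** *If $M$ has NQOBC at $p$, then $S(p)\ge0$. Equality holds if and only if $B_{ab}=0$ and $B_{aa}+B_{bb}=0$ for all $a\ne b$ in every unitary frame at $p$. If $n\ge3$, equality implies that $M$ is flat at $p$. The same holds for the nonpositive curvature condition, with $S(p)\le0$.*

*Now let $M$ be compact, with NQOBC everywhere.*

**(B)** *If $M$ is locally irreducible, or more generally if $h^{1,1}(M)=1$, then $c_1(M)$ is a positive multiple of $[\omega]$.*

**(C)** *Let $\widetilde M=M_0\times M_1\times\dots\times M_k$ be the de Rham decomposition of the universal cover, with $M_0$ Euclidean and $M_1,\dots,M_k$ irreducible and nonflat. For $j\ge1$, the harmonic representative of the Ricci class induces on $M_j$ a constant multiple $\lambda_j\omega_j$ of the Kähler form. Exactly one of the following holds.*

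1. *$\dim M_0\geq 1$. For all $j\ge1$, $\lambda_j>0$, $M_j$ is compact, and its Ricci curvature is nonnegative everywhere and positive at some point.*
2. *$\dim M_0=0$. For all $j\ge1$, $\lambda_j>0$ and $M_j$ is compact. If a one-dimensional factor has nonpositive (respectively negative) Gauss curvature somewhere, then all other factors have nonnegative (respectively positive) Ricci curvature.*
3. *$\dim M_0=0$. One factor $M_j$ is biholomorphic to $\mathbb C$ with $\lambda_j=0$, or to the disc with $\lambda_j<0$. Every other factor $M_l$, $l\ge1$, is compact, has $\lambda_l>0$, and has Ricci curvature bounded below by a positive constant.*

*Every compact one-dimensional factor is biholomorphic to $\mathbb{CP}^1$.*

### Previous proofs

Chau and Tam prove (A) by averaging over $U(n)$. Their proof of (B) has a Chern number computation for $n=2$. For (C) they use the Cheeger–Gromoll theory in cases 1 and 3, and Yau's solution of the Calabi conjecture together with Myers' theorem in case 2.

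Niu [Niu] gave another proof of $S\ge0$. Ni and Zheng [NZ, Lemma 1.1] derived this inequality from Berger's integral formula, assuming only that the orthogonal Ricci curvature is nonnegative. The case where that curvature vanishes identically is treated separately in the appendix of [NWZ].

Under the same weaker assumption, Zhang–Zhang [ZZ] and Wang [W] recently split the universal cover into a compact rationally connected factor and a factor that is flat or a curve. Their proofs use the maximal rationally connected fibration, and this splitting does not assert positivity of $c_1$.

### What is new

The theorem is Chau and Tam's. The contribution here is a simpler proof, based on two points.

- **One trace gives all the pointwise results.** NQOBC says that the Bochner form $Q$ is positive semidefinite, and $\operatorname{tr}Q=(n-1)S$. This gives the inequality and its equality case together, with no integration. The diagonal entries of $Q$ also give the inequality between factors needed in (C).
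- **One linear argument gives all the compactness statements.** Proposition 4 shows that $\lambda_j>0$ forces $M_j$ to be compact, whatever the other factors are. It is proved in full from Hörmander's estimate, and it replaces the theorems of Yau, Myers and Cheeger–Gromoll.

Lemma 1 is the classical Bochner argument of [BG], and Lemma 2 adapts the maximum principle argument of [CT, Lemma 4.1]. Both are proved below.

Besides Hörmander's estimate, we use Hodge theory, the de Rham decomposition, the maximum principle, and uniformization with the Ahlfors–Schwarz lemma. The $h^{1,1}=1$ variant of (B) also needs a fact about flat manifolds that [CT] uses without proof. We supply a reference in §3, and nothing else depends on it.

## 2. The trace of the Bochner form

On Hermitian forms $A=(A_{a\bar b})$ at a point, define the real quadratic form
$$Q(A)=\sum R_{a\bar b}A_{b\bar c}A_{c\bar a}-\sum R_{a\bar bc\bar d}A_{b\bar a}A_{d\bar c}.$$
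It does not depend on the unitary frame. In a frame in which $A=\operatorname{diag}(\xi_1,\dots,\xi_n)$,
$$Q(A)=\sum_a r_a\xi_a^2-\sum_{a,b}B_{ab}\xi_a\xi_b=\frac12\sum_{a,b}B_{ab}(\xi_a-\xi_b)^2. \tag{1}$$
Thus NQOBC means exactly that $Q\ge0$. In dimension one, $Q=0$.

Fix any unitary frame, and let $E_{ab}$ be the matrix units. The Hermitian matrices have the orthonormal basis
$$E_{aa},\qquad A^t_{ab}=\frac{tE_{ab}+\bar tE_{ba}}{\sqrt2}\qquad(a<b,\ t\in\{1,i\}).$$
Substitution gives
$$Q(A^t_{ab})=\tfrac12(r_a+r_b)-B_{ab}-\operatorname{Re}(t^2R_{b\bar ab\bar a}).$$
The last term changes sign between $t=1$ and $t=i$. Hence
$$Q(E_{aa})=r_a-B_{aa},\qquad Q(A^1_{ab})+Q(A^i_{ab})=r_a+r_b-2B_{ab}. \tag{2}$$
Summing over the basis,
$$\operatorname{tr}Q=nS-\sum_{a,b}B_{ab}=(n-1)S. \tag{3}$$

**Proof of (A).** A positive semidefinite form has nonnegative trace, and its trace is zero only if the form is zero. So $S\ge0$, and $S=0$ forces $Q=0$.

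In that case the coefficient of $\xi_a\xi_b$ in (1) gives $B_{ab}=0$ for $a\ne b$. Then $r_a=B_{aa}$, and (2) gives $B_{aa}+B_{bb}=0$. Conversely, summing these relations gives $S=0$.

If $n\ge3$, the relations force every $B_{aa}$ to vanish. The frame was arbitrary, so the holomorphic sectional curvature vanishes at $p$, and hence so does $R$. For the nonpositive condition, replace $R$ by $-R$. ∎

No novelty is claimed for the inequality $r_a+r_b\ge2B_{ab}$ contained in (2). A version for products is [CT, Lemma 4.2], and to my recollection the inequality also underlies [Niu].

## 3. The Ricci class

**Lemma 1.** *On a compact Kähler manifold with $Q\ge0$, every harmonic real $(1,1)$-form $\eta$ is parallel.*

*Proof.* Since $\eta$ is closed and coclosed, $\nabla_c\eta_{a\bar b}=\nabla_a\eta_{c\bar b}$ and $\sum_c\nabla_{\bar c}\eta_{c\bar b}=0$. The Ricci identity then gives
$$\sum_c\nabla_{\bar c}\nabla_c\eta_{a\bar b}=\sum_c[\nabla_{\bar c},\nabla_a]\eta_{c\bar b}=\sum_dR_{a\bar d}\eta_{d\bar b}-\sum_{c,d}R_{a\bar bd\bar c}\eta_{c\bar d}.$$
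Multiply by $\eta_{b\bar a}$, sum, and integrate by parts. The result is
$$-\int|\nabla^{1,0}\eta|^2=\int Q(\eta)\ge0 .$$
Since $\eta$ is real, $\nabla\eta=0$. ∎

For $M$ compact with NQOBC, Hodge theory therefore writes the Ricci form as
$$\operatorname{Ric}=\eta+i\partial\bar\partial f,\qquad \nabla\eta=0,\quad f\in C^\infty(M,\mathbb R). \tag{4}$$

**Lemma 2.** *Let $(N,\omega)$ be a Kähler manifold of dimension $q\ge1$ with $Q\ge0$ and $S\ge0$. Suppose that $\operatorname{Ric}=\lambda\omega+i\partial\bar\partial f$, where $\lambda\le0$ is constant and $f$ attains its maximum. Then $N$ is flat.*

*Proof.* Taking traces gives $\Delta f=S-q\lambda\ge0$, so $f$ is constant by the strong maximum principle. Then $0\le S=q\lambda\le0$, so $\lambda=0$ and $\operatorname{Ric}=0$. By (3), $Q=0$. By (2), $B_{aa}=r_a=0$ in every unitary frame, so $R=0$. ∎

**Proof of (B).** If $M$ is locally irreducible, the parallel form $\eta$ has only one eigenvalue, so $\eta=\lambda\omega$. Since $M$ is not flat, (A) and Lemma 2 give $\lambda>0$. Finally, $2\pi c_1(M)=\lambda[\omega]$.

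If we assume only $h^{1,1}=1$, then again $\eta=\lambda\omega$, and the same argument applies once $M$ is known not to be flat. This last point is asserted without proof in [CT]. It follows from [L, Theorem 2]: *the complex holonomy representation of a compact flat Kähler manifold other than a torus is reducible.* For a torus of dimension $n\ge2$ the representation is trivial, hence also reducible. A proper nonzero invariant subspace gives a parallel $(1,1)$-form not proportional to $\omega$. So a flat $M$ has $h^{1,1}\ge2$. ∎

Any proof of the $h^{1,1}=1$ variant must include this fact, because flat manifolds have NQOBC and vanishing real first Chern class.

## 4. Compactness

This section does not use NQOBC. Let $(N,\omega)$ be a complete Kähler manifold of dimension $q\geq1$. We use the standard estimate of Andreotti–Vesentini and Hörmander [D, Theorem 5.1]:

> Let $F$ be a Hermitian holomorphic line bundle on $N$ with curvature form at least $c\,\omega$, where $c>0$. Every $\bar\partial$-closed, square-integrable, $F$-valued $(q,1)$-form $v$ equals $\bar\partial u$ for some $u$ with $\|u\|^2\le c^{-1}\|v\|^2$.

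Suppose that
$$\operatorname{Ric}=\omega+i\partial\bar\partial f,\qquad f\text{ smooth and bounded}. \tag{5}$$
The metric $e^f\det g$ on $L=K_N^{-1}$ then has curvature form $\omega$. Put $d\mu=e^f\omega^q/q!$. For $m\ge0$, let $H_m$ be the Hilbert space of holomorphic sections of $L^m$ that lie in $L^2(\mu)$. The estimate has the following familiar consequence.

**Lemma 3.** *Let $\alpha>0$, and let $w\ge0$ be a bounded smooth function, positive on a dense set, such that*

- *$\alpha\, i\partial\bar\partial\log w\ge-(m+\frac12)\omega$ where $w>0$;*
- *$w^{-\alpha}$ is not integrable on any neighbourhood of a given point $y$.*

*Let $\sigma$ be a compactly supported smooth section of $L^m$, with $w>0$ on $\operatorname{supp}\bar\partial\sigma$. Then there is $s\in H_m$ with $s(y)=\sigma(y)$ and*
$$\|s-\sigma\|^2\le2(\sup w)^\alpha\int|\bar\partial\sigma|^2w^{-\alpha}d\mu .$$

*Proof.* Write $L^m=K_N\otimes F$ with $F=L^{m+1}$, and multiply the metric of $F$ by $(w+\varepsilon)^{-\alpha}$. The function $t\mapsto\log(e^t+\varepsilon)$ is convex with slope in $(0,1)$, so the new curvature is at least $\omega/2$. Apply the estimate to $v=\bar\partial\sigma$ and take a weak limit as $\varepsilon\to0$. This gives $u$ with
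$$\bar\partial u=\bar\partial\sigma,\qquad \int|u|^2w^{-\alpha}d\mu\le2\int|\bar\partial\sigma|^2w^{-\alpha}d\mu<\infty .$$
Then $s=\sigma-u$ is holomorphic and satisfies the stated bound. In particular $u$ is smooth, so finiteness of the integral forces $u(y)=0$. ∎

**Proposition 4.** *If (5) holds and the holomorphic isometries of $N$ act cocompactly, then $N$ is compact.*

*Proof.* Suppose $N$ is noncompact. By cocompactness, each $y\in N$ is the centre of a holomorphic chart $z:U_y\to\{|z|<1\}$ in which $\omega$ is comparable to the Euclidean metric, uniformly in $y$. Since $f$ is bounded, the mean value inequality gives $|s(y)|^2\le C_m\int_{U_y}|s|^2d\mu$ for $s\in H_m$. The sets $U_y$ have bounded diameter, so
$$\text{every }s\in H_m\text{ tends to }0\text{ at infinity.} \tag{6}$$
By the maximum principle, $H_0=0$. We will construct a nonzero element of $H_0$.

*Step 1: peak sections.* Fix a cutoff $0\le\chi\le1$, compactly supported in the unit ball and equal to $1$ near $0$. In the chart at $y$, take
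$$w=|z|^{2\chi(z)},\qquad \alpha=q,\qquad \sigma=\chi(z)\,(\partial_{z_1}\wedge\dots\wedge\partial_{z_q})^{\otimes m},$$
extending $w$ by $1$ and $\sigma$ by $0$. Then $i\partial\bar\partial\log w\ge-C\omega$ with $C>0$ independent of $y$. Fix an integer $m\ge qC$. Lemma 3 gives $s_y\in H_m$ with $\|s_y\|$ bounded above and $|s_y(y)|$ bounded away from zero, uniformly in $y$.

Let $\kappa_y\in H_m$ represent evaluation at $y$, so that $|s(y)|=|\langle s,\kappa_y\rangle|$ for all $s\in H_m$. The sections $s_y$ and (6) show that
$$\inf_y\|\kappa_y\|>0,\qquad \kappa_y\to0\text{ weakly as }y\to\infty. \tag{7}$$

*Step 2: a compact base locus.* Fix $x\in N$. Let $V\subset H_m$ consist of the sections vanishing to order at least $2mq$ at $x$, and let $Z\ni x$ be their common zero set. The subspace $V$ is closed and has finite codimension. For $y\in Z$, the vector $\kappa_y$ lies in the finite-dimensional space $V^\perp$, where weak convergence is norm convergence. By (7), no sequence in $Z$ tends to infinity. Thus $Z$ is compact.

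*Step 3: a holomorphic function.* Choose a function $\sigma\in C_c^\infty(N)$ equal to $1$ near $Z$. The compact set $\operatorname{supp}d\sigma$ misses $Z$, so finitely many nonzero sections $s_1,\dots,s_\nu\in V$ have no common zero on it. Put
$$w=|s_1|^2+\dots+|s_\nu|^2,\qquad \alpha=\frac1{2m}.$$
By (6), $w$ is bounded. Since $L^m$ has curvature $m\omega$, we have $\alpha\,i\partial\bar\partial\log w\ge-\omega/2$ where $w>0$. In the chart at $x$, $w=O(|z|^{4mq})$, so $w^{-\alpha}\ge c|z|^{-2q}$ is not integrable near $x$.

Lemma 3, applied to the trivial bundle $L^0$, gives $s\in H_0$ with $s(x)=1$. This contradicts $H_0=0$. ∎

The use of $L^2$ holomorphic sections on coverings to control fundamental groups appears in [NR] and [T]. Building singular weights from sections that vanish to high order is also standard [D]. What makes the present argument short is Step 2: the singular set of the weight is automatically compact, so no index theorem or induction on subvarieties is needed.

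## 5. Proof of (C)

Lift (4) to $\widetilde M$. The holonomy group of $\widetilde M$ is the product of those of its factors. The self-adjoint endomorphism defined by $\eta$ commutes with this group. It therefore preserves each $TM_j$, and for $j\ge1$ it acts there as a constant $\lambda_j$, by irreducibility.

Restrict to the copy of $M_j$ through a maximum point of $f$. This gives
$$\operatorname{Ric}_j=\lambda_j\omega_j+i\partial\bar\partial f_j, \tag{8}$$
where $f_j$ is bounded and attains its maximum. Each factor has $Q\ge0$, since its Bochner form is a restriction of that of $\widetilde M$.

For a factor of positive dimension, let $\rho_j$ be the infimum of its Ricci curvature on unit vectors. We record three facts.

**(a) If $j\ne l$, then $\rho_j+\rho_l\ge0$.** Take unit vectors $e_a$ and $e_b$ at arbitrary points of $M_j$ and $M_l$, and regard them as tangent vectors at one point of the product. Then $B_{ab}=0$, so (2) gives $r_a+r_b\ge0$.

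**(b) If $j\ge1$ and $\lambda_j\le0$, then $\dim M_j=1$ and $\rho_j<0$.** Since $M_j$ is not flat, Lemma 2 shows that its scalar curvature is negative somewhere. By (A), its dimension is one.

**(c) If $j\ge1$ and $\lambda_j>0$, then $M_j$ is compact.** Deck transformations permute the de Rham factors. A subgroup of finite index therefore acts factor by factor, by holomorphic isometries. It acts cocompactly on $\widetilde M$, and hence on $M_j$. By (8), Proposition 4 applies to $(M_j,\lambda_j\omega_j)$.

*Suppose that $\lambda_j>0$ for all $j\ge1$.* These factors are compact by (c). At a minimum point of $f$ we have $\operatorname{Ric}\ge\eta$, so each of them has positive Ricci curvature at some point. If $\dim M_0\geq1$, then $\rho_0=0$, and (a) gives $\rho_j\ge0$ for all $j$. This is case 1. If $\dim M_0=0$, we are in case 2, whose last assertion follows from (a).

*Suppose that $\lambda_j\le0$ for some $j\ge1$.* By (b), $M_j$ is a curve and $\rho_j<0$. By (a), every other factor of positive dimension has $\rho_l\ge-\rho_j>0$. Hence $M_0$ is a point. For the remaining factors, (b) gives $\lambda_l>0$ and (c) gives compactness.

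It remains to identify this curve. By (8), the complete metric $e^{f_j}\omega_j$ on the simply connected curve $M_j$ has Gauss curvature $\lambda_je^{-f_j}$. If $\lambda_j=0$, this metric is flat, so $M_j\cong\mathbb C$. If $\lambda_j<0$, its curvature is bounded above by a negative constant. The Ahlfors–Schwarz lemma then excludes nonconstant holomorphic maps $\mathbb C\to M_j$, so $M_j$ is the disc by uniformization. This is case 3.

The three cases are distinguished by $\dim M_0$ and the signs of the $\lambda_j$, so they are mutually exclusive. Finally, a compact simply connected curve is $\mathbb{CP}^1$. ∎

## References

[BG] R. L. Bishop and S. I. Goldberg, *On the second cohomology group of a Kaehler manifold of positive curvature*, Proc. Amer. Math. Soc. 16 (1965), 119–122.

[CT] A. Chau and L.-F. Tam, *On quadratic orthogonal bisectional curvature*, J. Differential Geom. 92 (2012), 187–200. Numbering follows arXiv:1108.6252.

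[D] J.-P. Demailly, *$L^2$ vanishing theorems for positive line bundles and adjunction theory*, CIME lectures, Cetraro, 1994; arXiv:alg-geom/9410022.

[L] R. Lutowski, *Flat manifolds with homogeneous holonomy representation*, Publ. Math. Debrecen 99 (2021); arXiv:1803.07177.

[Niu] Y. Niu, *A note on nonnegative quadratic orthogonal bisectional curvature*, Proc. Amer. Math. Soc. 142 (2014), 3975–3979.

[NR] T. Napier and M. Ramachandran, *The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of Kähler manifolds*, J. Amer. Math. Soc. 11 (1998), 375–396.

[NWZ] L. Ni, Q. Wang and F. Zheng, *Manifolds with positive orthogonal Ricci curvature*, arXiv:1806.10233.

[NZ] L. Ni and F. Zheng, *Comparison and vanishing theorems for Kähler manifolds*, arXiv:1802.08732.

[T] S. Takayama, *Simple connectedness of weak Fano varieties*, J. Algebraic Geom. 9 (2000), 403–407.

[W] X. Wang, *Disjoint divisors and splitting rigidity under nonnegative orthogonal Ricci curvature*, arXiv:2611.27864.

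[WYZ] D. Wu, S.-T. Yau and F. Zheng, *A degenerate Monge–Ampère equation and the boundary classes of Kähler cones*, Math. Res. Lett. 16 (2009), 365–374.

[ZZ] S. Zhang and X. Zhang, *Compact Kähler manifolds with partially semi-positive curvature*, Trans. Amer. Math. Soc. (2026).
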